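# Sharp Bounds for Optical Thermodynamics at Arbitrary Nonlinearity and Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent theories extend the Rayleigh-Jeans (RJ) law to strongly nonlinear photonic lattices, but do not bound its error. We prove that in every open defocusing chain, at any temperature and with arbitrary disorder, the equilibrium power of every mode is within 50% of an RJ law with site-dependent nonlinear shifts. The constant is optimal. In the uniform Kerr chain, the non-ideal RJ distribution fitted to the power and the linear energy is accurate within a sharp factor of two, and its temperature lies strictly between $T/2$ and $T$. We also bound the compressibility factor on networks of any dimension. Its proposed one-parameter scaling is not exact, but below the band it holds with an error of at most $2J^2/\mu^2$.

---

*Introduction –* Optical thermodynamics predicts that weakly nonlinear multimode light equilibrates to a Rayleigh-Jeans (RJ) distribution [1,2], as observed in fibers [3]. Kabat, Mohapatra, Kevrekidis and Kottos [4] extended this picture to strong nonlinearity with the transfer integral operator (TIO) of the uniform Kerr chain [5,6]. On numerical and mean-field grounds they proposed a non-ideal RJ (NIRJ) distribution with a shifted chemical potential, and a compressibility factor that depends only on $z=\beta\mu^2/\chi$. They left disorder and saturable responses open.

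Several works have since gone further. Mean-field and renormalized-mode theories were developed in Refs. [7,8]. Zhang, Zhang and Zhao [9] wrote the occupations of a uniform ring as an exact positive sum of RJ terms whose weights add up to $T$, and showed that a single term fails near quasicondensation. Sharma and Pal [10] derived exact identities for general networks and an approximate closure for equivalent sites. In nearly condensed states they found RJ temperatures 27–33% below the true one.

These works show that the RJ form can fail. To our knowledge, none limits how badly it can fail, or establishes an RJ law for a strongly nonlinear disordered chain. We do both. Our central result, Theorem 2, bounds the error by an optimal constant that does not depend on the length, temperature, nonlinearity or disorder. Theorem 3 sharpens it for the uniform chain, and Theorem 1 settles the scaling hypothesis. All proofs are in the End Matter.

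*Modeling of inhomogeneous photonic chains –* We consider

$$i\dot\psi_x=\omega_x\psi_x-J_{x-1}\psi_{x-1}-J_x\psi_{x+1}+U_x'(A_x)\psi_x \tag{1}$$

for $1\le x\le N$, where $A_x=r_x^2=|\psi_x|^2$ and $J_0=J_N=0$. The detunings $\omega_x$ and the other couplings $J_x>0$ are arbitrary. Each $U_x$ is smooth and **convex**, with polynomially bounded derivatives. Examples are the Kerr response $U_x=\chi_xA^2/2$ with $\chi_x>0$ and the saturable response $U_x'=\chi_xA/(1+A)$. The uniform chain of Ref. [4] has $\omega_x=0$, $J_x=J$ and $\chi_x=\chi$.

The conserved quantities are $\mathcal A=\sum_xA_x$ and $\mathcal H=\psi^\dagger H\psi+\sum_xU_x(A_x)$, where $H$ is the linear coupling matrix. Averages use the Gibbs weight $e^{-\beta(\mathcal H-\mu\mathcal A)}$ with $T=1/\beta>0$. We assume $\mathcal H-\mu\mathcal A\ge c_1\mathcal A-c_2$ for some constants $c_1>0$ and $c_2$. For the Kerr response this holds at every $\mu$.

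The coherence matrix $G_{xy}=\langle\psi_x\psi_y^*\rangle$ is real and symmetric, and a mode $\varphi$ carries the power $\varphi^\dagger G\varphi$. We write $a_x=G_{xx}$, and $a$, $h$, $h_L$ for the power, energy and linear energy per site. Integration by parts gives, for an observable $\Phi$,

$$\Big\langle\Phi\,\frac{\partial(\mathcal H-\mu\mathcal A)}{\partial\psi_x^*}\Big\rangle=T\Big\langle\frac{\partial\Phi}{\partial\psi_x^*}\Big\rangle. \tag{2}$$

*Transfer integrals without translation invariance –* Put $w_x(A)=e^{-\beta[(\omega_x-\mu)A+U_x(A)]}$. Integrating out the sites to the right of $x$ gives $R_N=1$ and

$$R_x(A)=\int_0^\infty I_0(2\beta J_x\sqrt{AB})\,w_{x+1}(B)R_{x+1}(B)\,dB. \tag{3}$$

The left-hand function $L_x$ is defined by reflection, and $A_x$ has the density $\rho_x\propto L_xw_xR_x$.

Let $g_{xy}(r)$ be the mean of $\psi_y$ given $\psi_x=r>0$. Then $g_{xx}=r$, and for $y>x$

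$$g_{xy}(r)=\frac1{R_x(r^2)}\int_0^\infty I_1(2\beta J_xr\sqrt B)\,g_{x+1,y}(\sqrt B)\,w_{x+1}R_{x+1}\,dB. \tag{4}$$

Given $\psi_x$, the two sides of the chain are independent. Hence $G_{sy}=\langle g_{xs}(r_x)g_{xy}(r_x)\rangle$ for $s\le x\le y$.

**Lemma 1.** (i) $\ln L_x$ and $\ln R_x$ are concave in $A$. (ii) $g_{xy}$ is positive and nondecreasing. (iii) If $y$ lies between $x$ and $y'$, ends included, then $g_{xy'}/g_{xy}$ is nonincreasing. In particular, $g_{xy}/r$ is nonincreasing.

The methods behind this lemma are classical [11,12]. The key new step concerns the normalized Wronskian

$$W_x(s,y)=\beta J_x\,\frac{G_{sx}G_{x+1,y}-G_{s,x+1}G_{xy}}{G_{sy}},\qquad s\le x<y,$$

which equals one in any linear chain. A convex nonlinearity can reduce it by less than a factor of two.

**Lemma 2.** For all $s\le x<y$,

$$\tfrac12<\tfrac12\langle r_x\rangle\langle 1/r_x\rangle\le W_x(s,y)\le1. \tag{5}$$

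*Bounds on the non-ideal equation of state –* Reference [4] proposed that the compressibility factor $f=\beta(h-\mu a)$ equals its value for an isolated Kerr site,

$$F(z)=\frac12-\frac z2+\sqrt{\frac z{2\pi}}\;\frac{e^{-z/2}}{\operatorname{erfc}\sqrt{z/2}}.$$

The first part of the following theorem is not restricted to chains.

**Theorem 1.** Consider a Kerr network with any real symmetric $H$ such that $H_{xx}=\omega_x$ and $J_{xy}=-H_{xy}\ge0$ for $x\ne y$. Let $\mu$ lie below the spectrum of $H$, and put $d_x=1/[(H-\mu)^{-1}]_{xx}$. Then

$$\frac1N\sum_xF\Big(\frac{\beta d_x^2}{\chi_x}\Big)\le f\le\frac1N\sum_xF\Big(\frac{\beta(\omega_x-\mu)^2}{\chi_x}\Big). \tag{6}$$

In the infinite uniform chain with $\mu<-2J$, set $\nu=\sqrt{1-4J^2/\mu^2}$. Then

$$0<F(z)-f\le\frac{1-\nu}2\le\frac{2J^2}{\mu^2}. \tag{7}$$

At fixed $z$, therefore, $f$ tends to $F(z)$ as $\mu\to-\infty$ but is smaller at every finite $\mu$. It is not a function of $z$ alone. The bound also explains the data collapse in Ref. [4], which used $J=1$ and $\mu\le-4.25$. The error is below $0.06$ throughout that range, and below $0.003$ for $\mu\le-20$.

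At any $\mu$, the closure of Ref. [10] replaces $\rho$ by the density $\propto e^{-\beta\chi A^2/2+\lambda A}$ with the same mean. For the uniform chain we also prove that the resulting value $f_{\rm cl}$ obeys $0\le f-f_{\rm cl}<1/2$.

*Rayleigh-Jeans distribution in an arbitrary chain –* We assign to each site the shift

$$\Sigma_x=\frac{\langle U_x'(A_x)\,\psi_x\psi_1^*\rangle}{\langle\psi_x\psi_1^*\rangle}. \tag{8}$$

These $N$ numbers follow from the recursions (3) and (4) and their reflections. Let $\Sigma={\rm diag}(\Sigma_x)$ and $M=H+\Sigma-\mu$.

**Theorem 2.** For every chain (1) with $N\ge2$, the matrix $M$ is positive definite, and in operator norm

$$\big\|1-\beta M^{1/2}GM^{1/2}\big\|\le\max_x\,[1-W_x(1,N)]<\tfrac12. \tag{9}$$

For the Kerr response, $\chi_xa_x\le\Sigma_x\le2\chi_xa_x$. No constant smaller than $1/2$ holds for all chains, even if the diagonal matrix $\Sigma$ may be chosen freely.

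In particular, an eigenmode of $H+\Sigma$ with eigenvalue $\tilde\epsilon_\alpha$ has an occupation $n_\alpha$ with

$$\frac12\,\frac{T}{\tilde\epsilon_\alpha-\mu}<n_\alpha<\frac32\,\frac{T}{\tilde\epsilon_\alpha-\mu}. \tag{10}$$

More generally, the power in any mode $\varphi$ is within 50% of $T\varphi^\dagger M^{-1}\varphi$. This includes the bare supermodes and single waveguides. The statement holds for each realization of the disorder, with the true $T$ and $\mu$.

*Accuracy of the NIRJ distribution in the uniform chain –* For the infinite uniform Kerr chain, with $\epsilon_k=-2J\cos k$, the exact occupations are [9]

$$n(k)=\sum_j\frac{Z_jT}{\epsilon_k-\mu_j},\qquad Z_j\ge0,\quad\sum_jZ_j=1, \tag{11}$$

where $-2J>\mu_1>\mu_2\ge\dots$. This representation does not say how the weight is shared among the terms. We show that the first term always dominates.

Let $P_j$ be the power per site carried by term $j$. Let $n_*(k)=T_*/(\epsilon_k-\mu_*)$ be the NIRJ distribution of Ref. [4], namely the RJ law with the equilibrium values of $a$ and $h_L$.

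**Theorem 3.** For all $T,\chi,J>0$ and all real $\mu$,

$$\tfrac12<Z_1<1,\qquad \frac{P_1}a\ge\max\Big(\frac\pi4,\;1-\frac{T}{\chi a^2}\Big), \tag{12}$$

and for every $k$,

$$\frac T2<T_*<T,\qquad\frac12<\frac{n(k)}{n_*(k)}<2. \tag{13}$$

The constants $1/2$ and $2$ in these bounds are optimal. If $\bar t=-h_L/(2Ja)<\pi/4$, then also

$$\Big|\frac{n(k)}{n_*(k)}-1\Big|\le\frac{2(4-\pi)\,\bar t^{\,2}(1+\bar t)}{(\pi-4\bar t)(1-\bar t)^2}. \tag{14}$$

Equations (11) and (12) give $\frac12<\beta(\epsilon_k-\mu_1)n(k)<1$. The upper inequality is a form of the infrared bound [13]; the lower one is the new part.

The NIRJ temperature is thus always below the thermodynamic one, although Ref. [4] identified the two. The deficit is less than 50%, consistent with the numerical values in Ref. [10].

Both extremes of $n/n_*$ are approached at low temperature with arbitrarily small $\chi a/J$. This limit is the quasicondensate of cold-atom physics, where the Lorentzian width is known to be half its ideal-gas value [14]. Theorem 3 shows that no regime is worse.

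Conversely, Eq. (14) certifies the NIRJ law from two measurable numbers. The strongly nonlinear example of Ref. [4] has $a=5.614$ and $h_L=-0.8361$. For these values the equilibrium error is below 0.5% in every mode.

*Conclusions and Future Challenges –* In one dimension, a renormalized RJ law holds with an optimal universal error for arbitrary disorder and any convex nonlinearity. The results concern the Gibbs state. They do not address whether or how fast the dynamics reaches it, or the non-Gibbsian regime.

Two questions remain open. We do not know whether $3/2$ in Eq. (10) can be lowered to $1$, its value in the infinite uniform chain. We also do not expect Theorem 2 to extend to two dimensions, where algebraic order should be incompatible with a single RJ law.

## End Matter

*Two comparison rules –* For a positive weight $v$, write $[\phi]_v=\langle v\phi\rangle/\langle v\rangle$. We use two standard facts [11].

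(C1) If $\phi$ and $\tilde v/v$ are nondecreasing, then $[\phi]_{\tilde v}\ge[\phi]_v$. Reversing either monotonicity reverses the inequality. This is Chebyshev's inequality.

(C2) If two probability densities have the same mean and $\ln(\rho/\tilde\rho)$ is concave, then $\langle\phi\rangle_\rho\le\langle\phi\rangle_{\tilde\rho}$ for convex $\phi$. Indeed, $\rho-\tilde\rho$ has the sign pattern $(-,+,-)$ unless it vanishes, and one subtracts from $\phi$ its chord through the two crossing points.

*Proof of Lemma 1 –* By reflection it suffices to treat the sites to the right of $x$. We use downward induction from $x=N$, where the claims are trivial. Put $b=\beta J_x$ and $Q=w_{x+1}R_{x+1}$. The function $Q$ is log-concave and integrable, so it decays exponentially.

(i) Expanding $I_0$ gives

$$R_x(A)=\sum_{n\ge0}m_n\frac{(b^2A)^n}{n!},\qquad m_n=\frac1{n!}\int_0^\infty B^nQ\,dB.$$

Integration by parts shows that $m_{n-1}/m_n$ is the average of the nondecreasing function $-Q'/Q$ with weight $B^nQ$. By (C1), $m_{n+1}/m_n$ is therefore nonincreasing in $n$. Now $R_x'/(b^2R_x)$ is the average of this sequence with weights $m_n(b^2A)^n/n!$. By (C1) again, it is nonincreasing in $A$.

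(ii) For $m=0,1$, the function $\kappa I_m'(\kappa)/I_m(\kappa)$ increases, since it is the mean exponent of a power series with positive coefficients. Hence $I_m(2b\tilde r\sqrt B)/I_m(2br\sqrt B)$ increases with $B$ when $\tilde r>r$. Also, $c(\kappa)=I_1(\kappa)/I_0(\kappa)$ increases, since $c'$ is the variance of $\cos\theta$ under the weight $e^{\kappa\cos\theta}$.

By Eq. (4), $g_{xy}(r)$ is the average of $c(2br\sqrt B)\,g_{x+1,y}(\sqrt B)$ with weight $I_0(2br\sqrt B)Q$. The averaged function is nondecreasing in both $r$ and $B$, so (C1) gives (ii).

(iii) If $x<y\le y'$, then $g_{xy'}/g_{xy}$ is the average of the nonincreasing function $g_{x+1,y'}/g_{x+1,y}$ with weight $I_1(2br\sqrt B)\,g_{x+1,y}Q$. It is nonincreasing by (C1).

If $y=x<y'$, write $g_{xy'}/r=(g_{xy'}/g_{x,x+1})(g_{x,x+1}/r)$. The first factor has just been treated. Differentiating Eq. (3) gives

$$\beta J_x\,g_{x,x+1}(r)=r\,(\ln R_x)'(r^2), \tag{15}$$

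so the second factor is nonincreasing by (i). ∎

*Proof of Lemma 2 –* All functions below are evaluated at site $x$. Put $g=g_{xs}$ and $\tilde g=g_{xy}$, and define

$$p=-(\ln w_xL_x)',\qquad q=-(\ln R_x)'.$$

By Lemma 1, $p$, $q$, $g$ and $\tilde g$ are nondecreasing, while $g/r$ and $\tilde g/r$ are nonincreasing.

We have $G_{sx}=\langle rg\rangle$, $G_{xy}=\langle r\tilde g\rangle$ and $G_{sy}=\langle g\tilde g\rangle$. Equation (15) gives $\beta J_xG_{s,x+1}=-\langle rgq\rangle$. Equation (2) with $\Phi=\psi_y^*$, combined with the reflection of Eq. (15), gives $\beta J_xG_{x+1,y}=\langle r\tilde gp\rangle$. Therefore

$$W_x(s,y)=\frac{\langle rg\rangle\langle r\tilde g\rangle}{\langle g\tilde g\rangle}\,\Big([p]_{r\tilde g}+[q]_{rg}\Big). \tag{16}$$

Since $p+q=-\rho_x'/\rho_x$, integration by parts gives $\langle A^\sigma(p+q)\rangle=\sigma\langle A^{\sigma-1}\rangle$ for $\sigma>0$. By (C1), the bracket in Eq. (16) lies between

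$$[p+q]_r=\frac{\langle1/r\rangle}{2\langle r\rangle}\qquad\text{and}\qquad[p+q]_{r^2}=\frac1{a_x}.$$

For the prefactor, (C1) gives

$$\frac{\langle r\tilde g\rangle}{a_x}=[\tilde g/r]_{r^2}\le[\tilde g/r]_{rg}\le[\tilde g/r]_r=\frac{\langle\tilde g\rangle}{\langle r\rangle}\le\frac{\langle r\tilde g\rangle}{\langle r\rangle^2}.$$

Here $[\tilde g/r]_{rg}=\langle g\tilde g\rangle/\langle rg\rangle$, so the prefactor satisfies

$$\langle r\rangle^2\le\frac{G_{sx}G_{xy}}{G_{sy}}\le a_x. \tag{17}$$

Multiplying the two pairs of bounds gives Eq. (5). Its first inequality is strict because $r$ is not constant. ∎

*Intensity moments –* For a Kerr chain, Lemma 1(i) allows us to apply (C2) with two comparison densities of mean $a_x$: the exponential, and the Gaussian of variance $T/\chi_x$. Dropping the site index,

$$\langle A^2\rangle\le2a^2,\qquad\langle r\rangle^2\ge\frac\pi4a,\qquad{\rm Var}\,A\le\frac T\chi,\qquad\langle(A-a)^4\rangle\le\frac{3T^2}{\chi^2}. \tag{18}$$

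*Proof of Theorem 1 –* Equation (2) with $\Phi=\psi_x^*$, summed over $x$, gives the known identity [4,10]

$$f=\frac1N\sum_x\Big(1-\frac{\beta\chi_x}2\langle A_x^2\rangle\Big).$$

For the isolated-site density $\rho^{(d)}\propto e^{-\beta(\chi A^2/2+dA)}$ with $d>0$, the summand equals $F(\beta d^2/\chi)$.

We compare with this density in the manner of Refs. [15,16]. Condition on $\psi_x=r$. The conditional means of $\psi_y$ and of $A_y\psi_y$ are nonnegative: after expanding the coupling exponentials and integrating over the phases, every term is nonnegative.

Let $\hat H$ be $H$ with site $x$ deleted. Let $\mathbf g=(g_{xy})_{y\ne x}$ and $\mathbf J=(J_{xy})_{y\ne x}$. The conditional form of Eq. (2) with $\Phi=1$ gives $(\hat H-\mu)\mathbf g\le r\mathbf J$ entrywise.

The matrix $\hat H-\mu$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. By the Schur complement formula,

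$$0\le\mathbf J\cdot\mathbf g/r\le\mathbf J\cdot(\hat H-\mu)^{-1}\mathbf J=\omega_x-\mu-d_x.$$

Moreover, $-T(\ln\rho_x)'=\chi_xA+\omega_x-\mu-\mathbf J\cdot\mathbf g/r$. Hence $\rho_x/\rho^{(d)}$ is nonincreasing for $d=d_x$ and nondecreasing for $d=\omega_x-\mu$. Applying (C1) to $A^2$ gives Eq. (6).

In the bulk of a long uniform chain, $d_x\to\nu|\mu|$ and $\mathbf J\cdot\mathbf g>0$. Thus $F(\nu^2z)\le f<F(z)$.

Next, $F(z)-\frac12=\frac12\sqrt z\,\langle X\rangle$, where $X>0$ has density $\propto e^{-X^2/2-\sqrt zX}$. Since $\langle X\rangle$ decreases with $z$, we get $F(\nu^2z)-\frac12\ge\nu\,[F(z)-\frac12]$. Together with $F<1$, this proves Eq. (7).

Finally, for any $\mu$, (C2) gives $a^2<\langle A^2\rangle\le\langle A^2\rangle_{\rm cl}\le a^2+T/\chi$. Hence $0\le f-f_{\rm cl}<1/2$. ∎

*Proof of Theorem 2 –* We factorize $M$ and show that the error matrix has nonnegative entries. Lemma 2 then bounds its weighted row sums.

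**Step 1: factorization.** Put $u_x=G_{1x}>0$. Equations (2) and (8) give $(Mu)_x=T\delta_{x1}$. Expanding the squares then verifies that $\psi^\dagger M\psi=\sum_{x=0}^{N-1}|\eta_x|^2$, where

$$\eta_0=\sqrt{T/u_1}\;\psi_1,\qquad\eta_x=\frac1{v_x}\Big(\frac{\psi_{x+1}}{u_{x+1}}-\frac{\psi_x}{u_x}\Big),\qquad v_x=(J_xu_xu_{x+1})^{-1/2}.$$

The map $\psi\mapsto\eta$ is invertible. Hence $M>0$, and $\eta=OM^{1/2}\psi$ with $O$ orthogonal. The norm in Eq. (9) is therefore that of

$$D_{xy}=\delta_{xy}-\beta\langle\eta_x\eta_y^*\rangle.$$

Since $\langle|\eta_0|^2\rangle=T$ and $\langle\eta_x\psi_1^*\rangle=0$ for $x\ge1$, row and column $0$ of $D$ vanish.

**Step 2: two monotonicities.** For $s\le x\le y$, the ratio $G_{s,y+1}/G_{sy}$ is the average of $g_{x,y+1}/g_{xy}$ with weight $g_{xs}g_{xy}$. Lemma 1(iii) and (C1) give

$$\frac{G_{s,y+1}}{G_{sy}}\ge\frac{G_{x,y+1}}{G_{xy}}. \tag{19}$$

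Also, $W_x(1,y)>0$ means that

$$\frac{G_{x+1,y}}{u_{x+1}}>\frac{G_{xy}}{u_x}\qquad(x<y). \tag{20}$$

**Step 3: off-diagonal entries.** Fix $1\le x<y\le N-1$. Put $\hat G_{xy}=G_{xy}/(u_xu_y)$ and $\tau_x=\hat G_{x,y+1}/\hat G_{xy}$. Then

$$Tv_xv_yD_{xy}=\hat G_{x+1,y}(1-\tau_{x+1})-\hat G_{xy}(1-\tau_x).$$

By Eq. (19), $1=\tau_1\ge\tau_x\ge\tau_{x+1}$. By Eq. (20), $\hat G_{x+1,y}>\hat G_{xy}$. Hence $D_{xy}\ge0$.

**Step 4: diagonal entries.** Put

$$\theta_-=\frac{G_{x,x+1}}{G_{xx}},\qquad\theta=\frac{u_{x+1}}{u_x},\qquad\theta_+=\frac{G_{x+1,x+1}}{G_{x,x+1}}.$$

Equations (19) and (20) give $\theta_-\le\theta\le\theta_+$, so $(\theta_+/\theta-1)(\theta/\theta_--1)\ge0$. Therefore

$$\beta\langle|\eta_x|^2\rangle=\beta J_xG_{x,x+1}\Big(\frac{\theta_+}\theta+\frac\theta{\theta_-}-2\Big)\le\beta J_xG_{x,x+1}\Big(\frac{\theta_+}{\theta_-}-1\Big).$$

The last expression is $W_x(x,x+1)\le1$. Hence $D_{xx}\ge0$.

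**Step 5: row sums.** The sum $\sum_{y\ge1}v_y\eta_y$ telescopes to $\psi_N/u_N-\psi_1/u_1$. Correlating it with $\eta_x$ gives

$$\sum_{y\ge1}D_{xy}v_y=[1-W_x(1,N)]\,v_x.$$

For any vector $\xi$ we have $2|\xi_x\xi_y|\le|\xi_x|^2v_y/v_x+|\xi_y|^2v_x/v_y$. Since $D$ is symmetric with nonnegative entries, this yields

$$|\xi^\dagger D\xi|\le\sum_{x\ge1}[1-W_x(1,N)]\,|\xi_x|^2.$$

Lemma 2 now gives Eq. (9).

For the Kerr response, $\Sigma_x=\chi_x[A]_{rg_{x1}}$. By (C1) and Eq. (18),

$$\chi_xa_x\le\Sigma_x\le\chi_x\langle A_x^2\rangle/a_x\le2\chi_xa_x. \tag{21}$$

**Step 6: optimality.** Take two identical Kerr sites with $\omega_x=0$ and $\mu=\chi a_0$, where $a_0>0$. Let $n_\pm$ be the occupations of the modes $\varphi_\pm=(1,\pm1)/\sqrt2$.

If some diagonal $\Sigma$ makes the norm in Eq. (9) at most $\delta$, then $(1-\delta)TG^{-1}\le M\le(1+\delta)TG^{-1}$. For every diagonal $\Sigma$ we have $\varphi_-^\dagger M\varphi_--\varphi_+^\dagger M\varphi_+=2J$. Hence

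$$2J\ge(1-\delta)\frac T{n_-}-(1+\delta)\frac T{n_+}.$$

As $\chi\to\infty$, both intensities concentrate at $a_0$, and $n_\pm\to a_0[1\pm c(2\beta Ja_0)]$. Now let $T\to0$ and use $1-c(\kappa)\sim1/(2\kappa)$. Then $T/n_-\to4J$ and $T/n_+\to0$, which forces $\delta\ge1/2$. ∎

*Proof of Theorem 3 –* The infinite chain is the bulk limit of long open chains, in which $L_x$ and $R_x$ converge, after normalization, to the leading TIO eigenfunction [5]. The preceding inequalities pass to this limit, with Fatou's lemma for $\langle1/r\rangle$. We first rederive Eq. (11), together with a second sum rule.

In the limit, Eq. (4) defines a symmetric Hilbert–Schmidt operator $K$ on $L^2(\rho)$ with a positive kernel. The power series of $I_1$ shows that $K\ge0$. It is injective, because a null vector would give a function with Gaussian decay and all moments zero. By the Perron–Frobenius theorem and $I_1<I_0$, its eigenvalues satisfy $1>t_1>t_2\ge\dots>0$, and the first of its orthonormal eigenfunctions $\phi_j$ is positive.

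With $P_j=\langle\phi_jr\rangle^2$ we have $G_{x,x+d}=\sum_jP_jt_j^{|d|}$. Fourier transformation gives

$$n(k)=\sum_j\frac{P_js_j}{s_j^2\cos^2(k/2)+\sin^2(k/2)},\qquad s_j=\frac{1-t_j}{1+t_j}. \tag{22}$$

This has the form (11), with $Z_j=\beta JP_j(1/t_j-t_j)$ and $\mu_j=-J(t_j+1/t_j)$.

Equation (2) with $\Phi=\phi_j(r_{x+1})\psi_{x+1}^*/r_{x+1}$ gives

$$\chi\langle\phi_jAr\rangle=(\mu-\mu_j)\langle\phi_jr\rangle. \tag{23}$$

Using this in Eq. (2) with $\Phi=\psi_x^*$ and with $\Phi=\chi A_x\psi_x^*$ yields

$$\sum_jZ_j=1,\qquad\sum_jZ_j(\mu-\mu_j)=2\chi a. \tag{24}$$

**The leading term.** As $s\to-\infty$ and $y\to\infty$, we have $W_x(s,y)\to Z_1$ and $G_{sx}G_{xy}/G_{sy}\to P_1$. Equations (5) and (17) give $Z_1>1/2$ and $P_1\ge\langle r\rangle^2$. By Eq. (18), $P_1\ge\pi a/4$ and

$$a-P_1\le\langle(r-\sqrt a)^2\rangle\le\frac{{\rm Var}\,A}a\le\frac T{\chi a}. \tag{25}$$

If $Z_1=1$, Eq. (23) would make both $r$ and $Ar$ proportional to $\phi_1$, which is impossible. This proves Eq. (12).

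**The fitted law.** The distribution $n_*$ is a single term of Eq. (22), with power $a$ and parameter $\bar t=\sum_jP_jt_j/a<t_1$. Thus $T_*=Ja(1/\bar t-\bar t)$ and $\mu_*=-J(\bar t+1/\bar t)<\mu_1$.

The function $1/t-t$ is decreasing and strictly convex, so $Z_1T<T_*<T$. It follows that $n\ge Z_1T/(\epsilon_k-\mu_1)>Z_1n_*$.

For the upper bound, put $\bar s=(1-\bar t)/(1+\bar t)$. Note that $4JP_js_j=TZ_j(1-s_j^2)$, so $\sum_jP_js_j\le P_1s_1/Z_1$. With Jensen's inequality,

$$s_1\le\bar s\le\frac1a\sum_jP_js_j\le\frac{s_1}{Z_1}.$$

Now $n(0)\le a/s_1$ and $n_*(0)=a/\bar s$, while $n(\pi)=\sum_jP_js_j$ and $n_*(\pi)=a\bar s$. Hence $n\le n_*/Z_1$ at both band edges.

As a function of $\epsilon_k$, $1/n$ is the harmonic sum of positive affine functions and is therefore concave, while $1/n_*$ is affine. So $1/n\ge Z_1/n_*$ throughout the band, which proves Eq. (13).

For $d\ge1$ we have $0\le\sum_jP_jt_j^d/a-\bar t^{\,d}\le\bar t\,(t_1^{d-1}-\bar t^{\,d-1})$. Summing the Fourier series gives

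$$|n-n_*|\le\frac{2a\bar t\,(t_1-\bar t)}{(1-t_1)(1-\bar t)}.$$

Equation (14) follows from $n_*\ge a\bar s$ and $t_1\le a\bar t/P_1\le4\bar t/\pi$.

*Optimality of the constants in Theorem 3 –* Fix $a_0>0$, put $\mu=-2J+\chi a_0$ and $\gamma=\chi a_0/J$, and let $T\to0$. Define

$$S=2\beta Ja(1-\bar t)=\sum_jZ_j(1-s_j)\in(0,1).$$

Equation (2) with $\Phi=\psi_x^*$ reads $\chi\langle A^2\rangle-\chi a_0a=T(1-S)$. By Eq. (18), $a(a-a_0)=O(T)$. Equations (21) and (23) give $2\chi a\ge\mu-\mu_1>\chi a_0$, so $a\to a_0$. Consequently $\bar t\to1$, $P_1\to a_0$ and $T_*/T=S+o(1)$.

A constant trial function gives $t_1\ge\langle c(2\beta Jr_xr_{x+1})\rangle$. By the fourth moment in Eq. (18), any fixed deviation of $A$ from $a$ has probability $O(T^2)$. Hence $1-t_1\le[1+o(1)]\,T/(4Ja_0)$, which implies $Z_1\le\frac12+o(1)$. Since $Z_1>1/2$,

$$Z_1\to\frac12,\qquad1-t_1\sim\frac T{4Ja_0}.$$

**Large $\gamma$.** Equation (25) gives $S\le Z_1+2\beta J(a-P_1)\le\frac12+\frac2\gamma+o(1)$. Thus $T_*/T$ comes arbitrarily close to $1/2$.

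**Small $\gamma$.** We have $s_j^2\le(-2J-\mu_j)/(4J)$, so Eq. (24) gives $\sum_jZ_js_j^2\le\gamma/4+o(1)$. By the Cauchy–Schwarz inequality, $S\ge1-\sqrt\gamma/2-o(1)$. At the bottom of the band,

$$\frac{n(0)}{n_*(0)}\ge\frac{P_1\bar s}{as_1}=2S+o(1)\ge2-\sqrt\gamma-o(1).$$

At fixed $0<k<\pi$, each term of Eq. (22) is at most $P_j/\sin k$. Applying this for $j>1$ and using Eq. (25), we obtain for $\gamma<4$

$$\limsup_{T\to0}\frac{n(k)}{n_*(k)}\le\frac{\frac12+\frac2\gamma\tan(k/2)}{1-\sqrt\gamma/2}.$$

Taking $\gamma$ small, and then $k\ll\gamma$, shows that neither $2$ nor $1/2$ in Eq. (13) can be improved. ∎
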